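\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=false]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sym}{\RR^{n \times n}_{\mathrm{sym}}}
\newcommand{\ba}{\bm a}
\newcommand{\bg}{\bm g}
\newcommand{\bs}{\bm s}
\newcommand{\bu}{\bm u}
\newcommand{\bv}{\bm v}
\newcommand{\bx}{\bm x}
\newcommand{\by}{\bm y}
\newcommand{\bz}{\bm z}
\newcommand{\bA}{\bm A}
\newcommand{\bB}{\bm B}
\newcommand{\bC}{\bm C}
\newcommand{\bI}{\bm I}
\newcommand{\bM}{\bm M}
\newcommand{\bP}{\bm P}
\newcommand{\bU}{\bm U}
\newcommand{\bW}{\bm W}
\newcommand{\bX}{\bm X}
\newcommand{\bY}{\bm Y}
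\newcommand{\bZ}{\bm Z}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GOE}{GOE}
\DeclareMathOperator{\row}{row}

\title{Average-Case Matrix Discrepancy: Elementary Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give short, self-contained proofs of the three main theorems of Kunisky and Zhang (2023) on the operator norm discrepancy of i.i.d.\ random matrices.
First, we prove their upper and lower bounds for the Gaussian orthogonal ensemble (GOE) and for general subexponential distributions.
The original proofs use the Gram--Schmidt walk, a restricted isometry theorem, and the Selberg integral.
We need none of these, and instead follow the Frobenius norm of a signed sum one term at a time.
Second, we prove their guarantee for the matrix hyperbolic cosine algorithm from a single linear recursion for the expected potential.
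This requires neither a case analysis nor the Golden--Thompson inequality, and it also yields the later bound of Kunisky, Oertel, Wengiel, and Zhang on the final sum.
All constants are explicit.
\end{abstract}

\tableofcontents

\section{Introduction}

Vector discrepancy asks for signs $x_t \in \{\pm 1\}$ that make $\sum_{t = 1}^T x_t \bv_t$ small in the $\ell^{\infty}$ norm, for given $\bv_1, \dots, \bv_T \in \RR^n$.
Spencer's theorem \cite{Spe85} describes the worst case for vectors with bounded entries.
For random vectors, there are sharp estimates of the optimal value \cite{TMR20}, and there are good \emph{online} algorithms, which commit to $x_t$ before seeing $\bv_{t + 1}$ \cite{BS20,BJSS20}.

The corresponding quantity for symmetric matrices $\bA_1, \dots, \bA_T \in \Sym$ is
\begin{equation}
    \Delta(\bA_1, \dots, \bA_T) := \min_{\bx \in \{\pm 1\}^T} \left\| \sum_{t = 1}^T x_t \bA_t \right\|,
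\end{equation}
with $\|\cdot\|$ the operator norm.
Its worst-case behavior is the subject of the matrix Spencer conjecture, recently proved by Akbas and Sra \cite{AS26} (see also \cite{BK26}).
The study of its average-case behavior began with Kunisky and Zhang \cite{KZ23}.
They proved three main theorems: one on $\Delta$ for GOE matrices, one on $\Delta$ for general distributions, and one on an online algorithm.

Our purpose is to show that all three follow from elementary estimates on what happens when one more term is added to a signed sum.
Besides basic calculus and probability, we use only the spectral theorem and the standard bound on the size of a net of the sphere.
The analysis of the online algorithm, in Section~\ref{sec:mhc}, can be read independently of Section~\ref{sec:asymptotics}.

\subsection{Notation}

We view $\Sym$ as a Euclidean space of dimension $N := n(n + 1)/2$, with inner product $\langle \bA, \bB \rangle := \Tr(\bA\bB)$ and Frobenius norm $\|\cdot\|_F$.
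Recall that $\|\bA\| \geq \|\bA\|_F / \sqrt{n}$.
The nuclear norm $\|\bA\|_*$ is the sum of the absolute values of the eigenvalues, and $\bP_{\row(\bA)}$ is the orthogonal projection to the row space.
Scalar functions act on symmetric matrices through their eigenvalues.
On vectors, $\|\cdot\|$ is the Euclidean norm.
Logarithms are natural.

\subsection{Main Results: Discrepancy Asymptotics}

\begin{definition}[Gaussian orthogonal ensemble]
    $\GOE(n, \frac{1}{n})$ is the law of the symmetric matrix whose entries on and above the diagonal are independent centered Gaussians, with variance $2/n$ on the diagonal and $1/n$ off it.
    Equivalently, it is the law of $\sqrt{2/n}$ times a standard Gaussian vector of $\Sym$.
\end{definition}

\noindent
Our first statement is Theorem~1.9 of \cite{KZ23}, with explicit constants.

\begin{theorem}[Asymptotics: GOE matrices]
    \label{thm:goe}
    Let $n \geq 2$ and $T \geq 1$, and let $\bA_1, \dots, \bA_T$ be i.i.d.\ with law $\GOE(n, \frac{1}{n})$.
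    With probability at least $1 - 4e^{-n/2}$,
    \begin{equation}
        e^{-1} \sqrt{T} \, 4^{-T/n^2} \leq \Delta(\bA_1, \dots, \bA_T) \leq 43 n.
    \end{equation}
\end{theorem}

\begin{theorem}[Asymptotics: general distributions]
    \label{thm:general}
    Let $\bA_1, \dots, \bA_T$ be i.i.d.\ copies of a random $\bA \in \Sym$ with mean zero.
    Suppose that, for some $r, c > 0$ and $p \geq 0$:
    \begin{enumerate}
        \item $\PP[\|\bA\|_F^2 < r/2] \leq p$, and
        \item $\EE \exp(c \frac{n}{\sqrt{r}} |\langle \bA, \bY \rangle|) \leq 2$ whenever $\bY \in \Sym$ has $\|\bY\|_F = 1$.
    \end{enumerate}
    If $n \leq T \leq c^2 n^2 / 256$, then, with probability at least $1 - 2p - 3e^{-n/2}$,
    \begin{equation}
        \frac{1}{4} \sqrt{\frac{rT}{n}} \leq \Delta(\bA_1, \dots, \bA_T) \leq \frac{10}{c} \sqrt{\frac{rT}{n}}.
    \end{equation}
\end{theorem}

\noindent
Theorem~1.10 of \cite{KZ23} assumes Condition~2 and that $\|\bA\|_F^2 \in [\frac{1}{2}r, \frac{3}{2}r]$ with probability $1 - o(\frac{1}{n})$.
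It concludes that $\Delta \asymp_{\epsilon} \sqrt{rn}$ with high probability when $T = \epsilon n^2$ and $\epsilon < \epsilon_0(c)$.
This follows from Theorem~\ref{thm:general} with $\epsilon_0 = c^2 / 256$.
In fact $p = o(1)$ is enough, and our two bounds have the same order throughout the stated range of $T$.

\subsection{Main Results: Matrix Hyperbolic Cosine Algorithm}

\begin{definition}[MHC algorithm \cite{Zou12}]
    The \emph{matrix hyperbolic cosine (MHC) algorithm} with parameter $\alpha > 0$ starts from $\bM_0 := \bm 0$.
    On receiving $\bA_t$, it outputs a sign $x_t \in \{\pm 1\}$ minimizing $\Tr \cosh(\alpha(\bM_{t - 1} + x_t \bA_t))$ and sets $\bM_t := \bM_{t - 1} + x_t \bA_t$.
\end{definition}

\noindent
The hypotheses below are those of \cite{KZ23}.
Conditions~2 and~3 are called \emph{unbiasedness} and \emph{matrix anti-concentration} there.

\begin{theorem}[General analysis of the MHC algorithm]
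    \label{thm:mhc}
    Let $\bA_1, \dots, \bA_T$ be i.i.d.\ copies of a random $\bA \in \Sym$.
    Suppose that, for some $r, \eta, \theta > 0$:
    \begin{enumerate}
        \item $\|\bA\| \leq 1$ almost surely,
        \item $\|\EE \bP_{\row(\bA)}\| \leq \theta r / n$, and
        \item $\EE |\langle \bX, \bA \rangle| \geq \eta \sqrt{r / n^3} \, \|\bX\|_*$ for every $\bX \in \Sym$.
    \end{enumerate}
    Run the MHC algorithm with any $0 < \alpha \leq \eta / (4\theta\sqrt{rn})$.
    Then, for every $L > 0$,
    \begin{align}
        \PP\left[\max_{t \leq T} \|\bM_t\| > \frac{\log(2 + 2L)}{\alpha}\right] &\leq \frac{\eta^2}{8\theta n} \cdot \frac{T^2}{L}, \label{eq:prefix} \\
        \PP\left[\|\bM_T\| > \frac{\log(2 + 2L)}{\alpha}\right] &\leq \frac{n}{L}. \label{eq:final}
    \end{align}
\end{theorem}

\noindent
To recover Theorem~1.16 of \cite{KZ23}, take their parameter $\alpha = \eta / (4\sqrt{2} \, \theta \sqrt{rn})$ and set $L = T^2$ in \eqref{eq:prefix}.
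For every $T \geq 2$ we have $2 + 2T^2 \leq T^4$, so
\begin{equation}
    \max_{t \leq T} \|\bM_t\| \leq 16\sqrt{2} \, \frac{\theta}{\eta} \sqrt{rn} \log T \quad \text{with probability at least } 1 - \frac{\eta^2}{8\theta n}.
\end{equation}
The choices $L = \eta^2 T^3 / (8\theta)$ in \eqref{eq:prefix} and $L = n^2$ in \eqref{eq:final} give the two parts of the later version in \cite[Theorem 4]{KOWZ24}.
The second of these says that $\|\bM_T\| \lesssim_{\eta, \theta} \sqrt{rn} \log n$ with probability at least $1 - 1/n$, however large $T$ is.

\subsection{Related Work}

\paragraph{GOE matrices}
In \cite{KZ23}, the upper bound of Theorem~\ref{thm:goe} is deduced from the Gram--Schmidt walk \cite{BDGL18}.
The lower bound is a first moment argument using the joint eigenvalue density and the Selberg integral.
A remark there, attributed to Gamarnik, notes that the volume of a Frobenius ball suffices instead, and our lower bound is that idea written as a Chernoff bound.

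For the upper bound we choose signs greedily in the Frobenius norm, and pass to the operator norm by rotational invariance.
This strategy appears in the work of K{\i}z{\i}lda\u{g} and Li \cite{KL26}, who find its exact performance for $T \asymp n^2$ through a fluid limit.
We replace that analysis with one Gaussian integral, which gives a bound for all $T$ at once.
Drift estimates for exponential moments like the one we use are classical \cite{Haj82}.
Maillard \cite{Mai24} and Kunisky, Oertel, Wengiel, and Zhang \cite{KOWZ24} obtain sharper asymptotics in certain ranges of $T$ by the second moment method; we do not reprove those results.

\paragraph{General distributions}
For this case, \cite{KZ23} again use the Gram--Schmidt walk for the upper bound.
For the lower bound they control the least eigenvalue of the Gram matrix of the $\bA_t$ by the restricted isometry theorem of \cite{ALPTJ11}.
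We keep their reduction to the Frobenius norm, but observe that only sign vectors need to be controlled, and for these the direct argument of Lemma~\ref{lem:sequential} suffices.
For the upper bound it is enough to take all signs equal to $+1$, as was noted for the GOE in \cite{Mai24}.

\paragraph{Online algorithms}
The hyperbolic cosine potential is due to Spencer \cite{Spe77}, and its matrix version to Zouzias \cite{Zou12}.
Our proof shares with \cite{BS20,BJSS20,KZ23,KOWZ24} the plan of playing a first-order gain, supplied by anti-concentration, against a second-order loss.
The proof in \cite{KZ23} derives an addition formula for $\Tr \cosh$ from the Golden--Thompson inequality, estimates the nonlinear part of the resulting $\sinh$ term, and treats small and large potentials separately.
We replace these steps with one Taylor bound (Lemma~\ref{lem:taylor}) and one recursion.

\paragraph{Handling non-commutativity}
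The bound in Lemma~\ref{lem:taylor} is of a familiar kind.
It can also be obtained from the Golden--Thompson inequality and $e^y \leq 1 + y + y^2$, as is usual for matrix multiplicative weights (see, e.g., \cite[Lemma 4.6]{JLLPT20}).
We prove it from scalar calculus instead.
The device of using two eigenbases at once comes from the standard proof of Klein's inequality \cite{Car10}, and our second estimate is a variant of the exponential mean value trace inequality of Paulin, Mackey, and Tropp \cite{PMT16}.

\section{Discrepancy Asymptotics}
\label{sec:asymptotics}

We first give three tools and then apply them to the two theorems.

\subsection{Lower Bounds: Approximate Pythagorean Theorem}

An independent random vector is nearly orthogonal to the sum of its predecessors.
The next lemma says that this holds, on average over the terms, for all signings at once.

\begin{lemma}
    \label{lem:sequential}
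    Let $\ba_1, \dots, \ba_T$ be independent random vectors in a Euclidean space, and let $K > 0$ be such that $\EE \exp(|\langle \ba_t, \bu \rangle| / K) \leq 2$ for all $t$ and all unit vectors $\bu$.
    With probability at least $1 - e^{-T/2}$, every $\bx \in \{\pm 1\}^T$ satisfies
    \begin{equation}
        \left| \, \bigg\| \sum_{t = 1}^T x_t \ba_t \bigg\| - \bigg( \sum_{t = 1}^T \|\ba_t\|^2 \bigg)^{1/2} \right| \leq 4KT.
    \end{equation}
\end{lemma}

\begin{proof}
    Fix $\bx$.
    Let $\bs_t := \sum_{i \leq t} x_i \ba_i$ and $\rho_t := \|\bs_t\|$.
    Let $d_t := |\langle \ba_t, \bs_{t - 1} \rangle| / \rho_{t - 1}$, with $d_t := 0$ if $\rho_{t - 1} = 0$.
    Since $\ba_t$ is independent of its predecessors, successive conditioning gives $\EE \exp(\sum_t d_t / K) \leq 2^T$.
    By Markov's inequality and a union bound, $\sum_t d_t \leq 2KT$ holds for all $\bx$, except with probability at most $4^T e^{-2T} \leq e^{-T/2}$.

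    Put $f_t(\rho) := \sqrt{\rho^2 + \|\ba_t\|^2}$.
    Expanding the square gives $|\rho_t^2 - f_t(\rho_{t - 1})^2| = 2\rho_{t - 1} d_t$.
    As $\rho_t + f_t(\rho_{t - 1}) \geq \rho_{t - 1}$, it follows that
    \begin{equation}
        |\rho_t - f_t(\rho_{t - 1})| \leq 2d_t.
    \end{equation}
    Each $f_t$ is $1$-Lipschitz, so these errors add up: $\rho_T$ is within $2\sum_t d_t \leq 4KT$ of $(f_T \circ \cdots \circ f_1)(0) = (\sum_t \|\ba_t\|^2)^{1/2}$.
\end{proof}

\subsection{Upper Bounds: Greedy Signing and Nets}

\begin{lemma}
    \label{lem:greedy}
    Let $\bg_1, \bg_2, \dots$ be independent standard Gaussian vectors in $\RR^N$, with $N \geq 2$.
    Set $\bs_0 := \bm 0$ and $\bs_t := \bs_{t - 1} + x_t \bg_t$, where $x_t := -1$ if $\langle \bs_{t - 1}, \bg_t \rangle > 0$ and $x_t := 1$ otherwise.
    Then $\PP[\|\bs_T\| > 4N] \leq e^{-N}$ for every $T$.
\end{lemma}

\begin{proof}
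    Let $F_t := \exp(\|\bs_t\|^2 / (2N))$.
    Condition on $\bg_1, \dots, \bg_{t - 1}$ and write $\rho := \|\bs_{t - 1}\|$.
    Splitting $\bg_t$ into its components along and orthogonal to $\bs_{t - 1}$ gives
    \[
        \|\bs_t\|^2 = \rho^2 - 2\rho|\xi| + \xi^2 + Q,
    \]
    where $\xi$ is a standard Gaussian and $Q$ is an independent $\chi^2$ variable with $N - 1$ degrees of freedom.
    We have $\EE e^{Q / (2N)} = (1 + \frac{1}{N - 1})^{(N - 1)/2} \leq \sqrt{e}$.
    Hence the conditional expectation of $F_t / F_{t - 1}$ is at most
    \begin{equation}
        \sqrt{\frac{2e}{\pi}} \int_0^{\infty} \exp\left(-\left(1 - \frac{1}{N}\right)\frac{z^2}{2} - \frac{\rho z}{N}\right) dz \leq \min\left\{3, \frac{3N}{2\rho}\right\},
    \end{equation}
    where each bound comes from dropping one term of the exponent.
    If $\rho \geq 3N$, this is at most $\frac{1}{2}$.
    Otherwise $F_{t - 1} \leq e^{9N/2}$.
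    Thus $\EE F_t \leq \frac{1}{2} \EE F_{t - 1} + 3e^{9N/2}$, and by induction $\EE F_T \leq 6e^{9N/2}$.
    Markov's inequality gives $\PP[\|\bs_T\| > 4N] \leq 6e^{-7N/2} \leq e^{-N}$.
\end{proof}

We pass to the operator norm with the usual net argument, in the following form.

\begin{lemma}
    \label{lem:net}
    Let $\bM \in \Sym$ be random, with $\EE \exp(\pm \by^{\top} \bM \by) \leq e^n$ for both signs and every unit vector $\by$.
    Then $\PP[\|\bM\| > 10n] \leq 2e^{-n}$.
\end{lemma}

\begin{proof}
    By comparing volumes, the unit sphere has a $\frac{1}{4}$-net with at most $9^n$ points \cite[Corollary 4.2.13]{Ver18}.
    Unit vectors with $\|\by - \bz\| \leq \frac{1}{4}$ satisfy $|\by^{\top}\bM\by - \bz^{\top}\bM\bz| \leq \frac{1}{2}\|\bM\|$.
    So, if $\|\bM\| > 10n$, then $|\by^{\top}\bM\by| > 5n$ for some $\by$ in the net.
    This has probability at most $2 \cdot 9^n e^{-4n} \leq 2e^{-n}$.
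\end{proof}

\subsection{GOE Matrices: Proof of Theorem~\ref{thm:goe}}

\begin{proof}[Proof of Theorem~\ref{thm:goe}]
    Write $\bA_t = \sqrt{2/n} \, \bg_t$, with $\bg_t$ independent standard Gaussian vectors of $\Sym \cong \RR^N$, and let $\bg$ be another such vector.

    For the lower bound, let $\epsilon := e^{-2} 4^{-T/N}$.
    Markov's inequality gives
    \[
        \PP[\|\bg\|_F^2 \leq \epsilon N] \leq e^{N/2} \, \EE e^{-\|\bg\|_F^2 / (2\epsilon)} = \left(\frac{e}{1 + 1/\epsilon}\right)^{N/2} \leq (e\epsilon)^{N/2} = 2^{-T} e^{-N/2}.
    \]
    For each fixed $\bx$, the sum $\sum_t x_t \bA_t$ has the law of $\sqrt{2T/n} \, \bg$.
    So, except with probability $e^{-N/2}$, every signed sum has Frobenius norm at least $\sqrt{2T\epsilon N / n}$.
    Since $2N \geq n^2$, its operator norm is then at least $\sqrt{T\epsilon} \geq e^{-1}\sqrt{T} \, 4^{-T/n^2}$.

    For the upper bound, use the signs of Lemma~\ref{lem:greedy}.
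    They depend only on the inner products among the $\bg_t$, so the law of $\bs_T$ is invariant under all orthogonal maps of $\RR^N$.
    Also $\bs_T \neq \bm 0$ almost surely, so $\bU := \bs_T / \|\bs_T\|_F$ is uniform on the unit sphere of $\RR^N$.
    For $\|\bY\|_F = 1$, the polar decomposition of $\bg$ and Jensen's inequality give
    \[
        \EE \langle \bg, \bY \rangle^{2k} = \EE \|\bg\|_F^{2k} \cdot \EE \langle \bU, \bY \rangle^{2k} \geq N^k \, \EE \langle \bU, \bY \rangle^{2k}.
    \]
    The odd moments vanish, so $\EE \exp(\lambda \sqrt{N} \langle \bU, \bY \rangle) \leq e^{\lambda^2 / 2}$ for all $\lambda \in \RR$.
    Taking $\bY = \by\by^{\top}$ and $\lambda = \pm\sqrt{2n}$ shows that Lemma~\ref{lem:net} applies to $\sqrt{2nN} \, \bU$.
    Therefore, except with probability $e^{-N} + 2e^{-n}$, both $\|\bs_T\|_F \leq 4N$ and $\|\bU\| \leq 10 / \sqrt{n}$ hold, and then
    \[
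        \bigg\| \sum_{t = 1}^T x_t \bA_t \bigg\| \leq \sqrt{\frac{2}{n}} \cdot 4N \cdot \frac{10}{\sqrt{n}} = 20\sqrt{2} \, (n + 1) \leq 43n.
    \]
    The failure probabilities sum to at most $4e^{-n/2}$.
\end{proof}

\subsection{General Analysis: Proof of Theorem~\ref{thm:general}}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
    Let $K := \sqrt{r} / (cn)$, so that Condition~2 is the hypothesis of Lemma~\ref{lem:sequential}.

    For the lower bound, Markov's inequality shows that, except with probability $2p$, at most half of the indices have $\|\bA_t\|_F^2 < r/2$.
    In that case $\sum_t \|\bA_t\|_F^2 \geq rT/4$.
    The assumption $T \leq c^2n^2/256$ says that $4KT \leq \frac{1}{4}\sqrt{rT}$.
    By Lemma~\ref{lem:sequential}, outside a further event of probability $e^{-T/2}$, every signed sum has Frobenius norm at least $\frac{1}{2}\sqrt{rT} - \frac{1}{4}\sqrt{rT}$.
    Its operator norm is then at least $\frac{1}{4}\sqrt{rT/n}$.

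    For the upper bound, take all $x_t = 1$.
    For a unit vector $\by$, the variable $\xi := \langle \bA, \by\by^{\top} \rangle / K$ has $\EE \xi = 0$ and $\EE e^{|\xi|} \leq 2$.
    For $|\lambda| \leq 1$, the exponential series gives $e^{\lambda\xi} \leq 1 + \lambda\xi + \lambda^2(e^{|\xi|} - 1)$, so $\EE e^{\lambda\xi} \leq e^{\lambda^2}$.
    With $\lambda = \pm\sqrt{n/T}$, independence shows that Lemma~\ref{lem:net} applies to $K^{-1}\sqrt{n/T} \sum_t \bA_t$.
    So, except with probability $2e^{-n}$,
    \[
        \bigg\| \sum_{t = 1}^T \bA_t \bigg\| \leq 10K\sqrt{nT} = \frac{10}{c}\sqrt{\frac{rT}{n}}.
    \]
    Since $T \geq n$, the failure probabilities sum to at most $2p + 3e^{-n/2}$.
\end{proof}

\section{Matrix Hyperbolic Cosine Algorithm}
\label{sec:mhc}

\subsection{Linear Algebra Preliminaries}

We need only one fact about the potential: it obeys the same second-order bound as the scalar hyperbolic cosine.

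\begin{lemma}
    \label{lem:taylor}
    If $\bX, \bY \in \Sym$ and $\|\bY\| \leq \frac{1}{2}$, then
    \begin{equation}
        \Tr\cosh(\bX + \bY) \leq \Tr\cosh \bX + \langle \sinh \bX, \bY \rangle + 2\langle \cosh \bX, \bY^2 \rangle.
    \end{equation}
\end{lemma}

\begin{proof}
    Let $\bZ := \bX + \bY$ and $\bW := \cosh \bX + \cosh \bZ \succeq \bm 0$.
    Choose orthonormal eigenbases with $\bX\bu_i = \lambda_i \bu_i$ and $\bZ\bv_j = \mu_j \bv_j$.
    Set $p_{ij} := \bu_i^{\top}\bv_j$ and $w_{ij} := \cosh\lambda_i + \cosh\mu_j$.
    In this proof, $B_{ij}$ denotes $\bu_i^{\top}\bB\bv_j$, so that $\langle \bB, \bC \rangle = \sum_{i, j} B_{ij}C_{ij}$ for symmetric $\bB, \bC$.
    The entries of $f(\bX)$ and $f(\bZ)$ are $f(\lambda_i)p_{ij}$ and $f(\mu_j)p_{ij}$.
    In particular $Y_{ij} = (\mu_j - \lambda_i)p_{ij}$.
    Also, for symmetric $\bB$,
    \[
        \sum_{i, j} w_{ij} B_{ij}^2 = \sum_i \cosh(\lambda_i) \|\bB\bu_i\|^2 + \sum_j \cosh(\mu_j) \|\bB\bv_j\|^2 = \langle \bW, \bB^2 \rangle.
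    \]

    Between $\lambda_i$ and $\mu_j$, both $\cosh$ and $|\sinh|$ are at most $w_{ij}$.
    The scalar Taylor theorem therefore gives
    \begin{align}
        &\Tr\cosh \bZ - \Tr\cosh \bX - \langle \sinh \bX, \bY \rangle \nonumber \\
        &\qquad = \sum_{i, j} p_{ij}^2 \big(\cosh\mu_j - \cosh\lambda_i - (\mu_j - \lambda_i)\sinh\lambda_i\big)
        \leq \frac{1}{2}\sum_{i, j} w_{ij}Y_{ij}^2 = \frac{1}{2}\langle \bW, \bY^2 \rangle. \label{eq:remainder}
    \end{align}
    The mean value theorem, the Cauchy--Schwarz inequality, and $\bY^4 \preceq \frac{1}{4}\bY^2$ give
    \begin{align*}
        \langle \cosh \bZ - \cosh \bX, \bY^2 \rangle
        &\leq \sum_{i, j} w_{ij} \, |Y_{ij}| \, |(\bY^2)_{ij}| \\
        &\leq \langle \bW, \bY^2 \rangle^{1/2} \langle \bW, \bY^4 \rangle^{1/2} \leq \frac{1}{2}\langle \bW, \bY^2 \rangle.
    \end{align*}
    The left-hand side equals $\langle \bW, \bY^2 \rangle - 2\langle \cosh \bX, \bY^2 \rangle$.
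    Hence $\frac{1}{2}\langle \bW, \bY^2 \rangle \leq 2\langle \cosh \bX, \bY^2 \rangle$, which we substitute in \eqref{eq:remainder}.
\end{proof}

\subsection{General Analysis: Proof of Theorem~\ref{thm:mhc}}

\begin{proof}[Proof of Theorem~\ref{thm:mhc}]
    Let $\delta := \eta\sqrt{r/n^3}$, $\kappa := \theta r / n$, and $\gamma := \alpha\delta/2$.
    The assumption on $\alpha$ reads $\alpha \leq \delta / (4\kappa)$, or equivalently $2\alpha^2\kappa \leq \gamma$.
    Conditions~1 and~2 give $\EE \bA^2 \preceq \EE \bP_{\row(\bA)} \preceq \kappa\bI$.
    Condition~3 with $\bX = \bI$ gives $\delta n \leq \EE|\Tr \bA| \leq \EE \Tr \bP_{\row(\bA)} \leq \min\{1, \kappa\} n$.
    Thus $\alpha \leq \frac{1}{4}$ and $\gamma \leq 1$.

    Let $\Phi_t := \Tr\cosh(\alpha\bM_t) - n \geq 0$, and put $\bX := \alpha\bM_{t - 1}$.
    The algorithm takes the better of the two signs, so Lemma~\ref{lem:taylor} with $\bY = \pm\alpha\bA_t$ gives
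    \[
        \Phi_t \leq \Phi_{t - 1} - \alpha|\langle \sinh \bX, \bA_t \rangle| + 2\alpha^2\langle \cosh \bX, \bA_t^2 \rangle.
    \]
    Since $|\sinh| \geq \cosh - 1$, we have $\|\sinh \bX\|_* \geq \Phi_{t - 1}$.
    Averaging over $\bA_t$ and using Condition~3, we obtain
    \begin{equation}
        \EE_{\bA_t} \Phi_t \leq \Phi_{t - 1} - \alpha\delta \, \Phi_{t - 1} + 2\alpha^2\kappa \, (\Phi_{t - 1} + n) \leq (1 - \gamma)\Phi_{t - 1} + \gamma n.
    \end{equation}
    As $\Phi_0 = 0$, induction gives $\EE \Phi_t \leq \min\{n, \gamma n t\}$.

    Finally, $e^{\alpha\|\bM_t\|} \leq 2\cosh(\alpha\|\bM_t\|) \leq 2 + 2\Phi_t$.
    By Markov's inequality,
    \[
        \PP\left[\|\bM_t\| > \frac{\log(2 + 2L)}{\alpha}\right] \leq \frac{\min\{n, \gamma n t\}}{L}.
    \]
    The first term of the minimum gives \eqref{eq:final}.
    Summing the second over $t \leq T$ gives \eqref{eq:prefix}, because $\gamma n \leq \delta^2 n / (8\kappa) = \eta^2 / (8\theta n)$.
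\end{proof}

\end{document}
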